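\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\e}{\mathfrak e}

\begin{document}

\begin{center}
\textsc{Hopf maps in the phase diagram of the Toda system:\\
arbitrary real forms and topological classification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chernyakov, Sharygin and Sorin found that the phase diagram of the full symmetric Toda system on $\so(2,4)$ is the Hasse diagram of a Bruhat order, in which some arrows stand for two-dimensional families of trajectories. We determine the structure of the arrows for every real simple Lie algebra and every spectrum. The trajectories along an arrow are parametrized by a framed sphere, and we compute its class in the stable homotopy groups of spheres. It is an explicit multiple of $2$, $\eta$, $\nu$ or $\sigma$, except in $\e_{6(-14)}$, where $\eta\sigma$ appears. We then classify the Toda flows up to topological equivalence, leaving open only whether two five-dimensional flows of split $\g_2$ are equivalent. In particular, in real rank at least two the flow on a regular orbit determines the Lie algebra.
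\end{abstract}

\section{Introduction}
We start with the notation and the standard facts used below. Our references are \cite{Hel,Kn} for real Lie algebras, \cite{BB} for Bruhat order and \cite{DKV} for Bruhat cells.

\subsection{Lie algebras, Weyl groups and Bruhat order}
Let $\g$ be a non-compact real simple Lie algebra; complex algebras, regarded as real ones, are included. Let $B$ be its Killing form, $\theta$ a Cartan involution, $\g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition and $G=KAN$ an Iwasawa decomposition of the adjoint group. Put $Z=Z_K(\mathfrak a)$, $P=ZAN$ and $\bar N=\theta N$. We write $\Phi\supset\Phi_+\supset\Delta$ for the restricted, positive and simple roots. An element of the Weyl group $W=N_K(\mathfrak a)/Z$ and a representative of it in $K$ are denoted by the same letter.

Put $m_\alpha=\dim\g_\alpha$, and $m(\gamma)=m_\gamma+m_{2\gamma}$ for an indivisible root $\gamma$. All $m_\alpha$ equal $1$ if $\g$ is split and $2$ if $\g$ is complex. The other algebras of real rank $r\ge2$ are as follows.
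\begin{equation}\label{tab}
\begin{array}{|l|c|c|}
\hline
\g&\Phi&\text{multiplicities}\\
\hline
\sll(r+1,\mathbb H);\ \e_{6(-26)}&A_r;\ A_2&4;\ 8\\
\e_{6(2)};\ \e_{7(-5)};\ \e_{8(-24)}&F_4&\text{long }1,\ \text{short }2;\ 4;\ 8\\
\hline
&&m_{e_i\pm e_j},\ m_{e_i},\ m_{2e_i}\\
\hline
\so(r,q),\ q\ge r+2&B_r&1,\ q-r,\ 0\\
\su(r,q),\ q\ge r&C_r\text{ or }BC_r&2,\ 2(q-r),\ 1\\
\spp(r,q),\ q\ge r&C_r\text{ or }BC_r&4,\ 4(q-r),\ 3\\
\so^*(4r);\ \so^*(4r+2)&C_r;\ BC_r&4,0,1;\ \ 4,4,1\\
\e_{6(-14)}&BC_2&6,\ 8,\ 1\\
\e_{7(-25)}&C_3&8,\ 0,\ 1\\
\hline
\end{array}
\end{equation}
Simple roots are numbered as in Bourbaki.

The spaces $\g_{\pm\gamma}$ generate a subalgebra $\g^\gamma$ of real rank one, equal to $\so(1,m_\gamma+1)$ when $2\gamma\notin\Phi$. Let $K_\gamma$ be the group generated by $Z$ and $\exp(\g^\gamma\cap\mathfrak k)$. Then $S_\gamma=K_\gamma/Z$ is a sphere of dimension $m(\gamma)$.

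In the \textit{Bruhat order}, $u\le v$ means that a reduced word for $v$ contains a word for $u$. For $\Theta\subsetneq\Delta$ let $W^\Theta$ be the set of shortest representatives of $W/W_\Theta$. An \textit{arrow} $v\to u$ is a pair $u<v$ in $W^\Theta$ with $l(v)=l(u)+1$; any two comparable elements are joined by a path of arrows. Given an arrow, a reduced word for $v$ has exactly one letter $s_\delta$ whose removal gives $u$:
\begin{equation}\label{arrow}
v=v_1s_\delta v_2,\qquad u=v_1v_2,\qquad v=us_\gamma,\quad\gamma=v_2^{-1}\delta\in\Phi_+ .
\end{equation}
We call $m=m(\gamma)=m(\delta)$ the \textit{weight} of the arrow. Finally, put
\[
I(w)=\{\alpha\in\Phi_+:\ w\alpha<0\},\qquad d(w)=\sum_{\alpha\in I(w)}m_\alpha .
\]
The number $d(w)$ is the sum of $m(\delta)$ over the letters of a reduced word, so $d(v)-d(u)=m$ for an arrow.

\subsection{Toda system}
Write $L\in\mathfrak p$ as $L_0+\sum_{\alpha>0}(L_\alpha-\theta L_\alpha)$, with $L_0\in\mathfrak a$ and $L_\alpha\in\g_\alpha$. The \textit{full symmetric Toda system} is
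\[
\dot L=[M(L),L],\qquad M(L)=\sum_{\alpha>0}(L_\alpha+\theta L_\alpha)\in\mathfrak k .
\]
It preserves the $K$-orbits in $\mathfrak p$. Fix a dominant $\Lambda\ne0$ in $\mathfrak a$, let $\Theta$ be the set of simple roots vanishing on it, and identify its orbit with a flag space:
\[
Fl=\Ad_K\Lambda=K/K_\Lambda=G/P_\Theta .
\]
For $H\in\mathfrak a$ one has, with $|x|^2=-B(x,\theta x)$,
\begin{equation}\label{lyap}
\frac{d}{dt}B(L,H)=2\sum_{\alpha>0}\alpha(H)|L_\alpha|^2 .
\end{equation}
Hence the singular points in $Fl$ are the points $w\Lambda$, $w\in W^\Theta$, which we also denote by $w$. They are hyperbolic: the linearization at $w$ is multiplication by $-\alpha(w\Lambda)$ on $\{x-\theta x:x\in\g_\alpha\}$.

We shall see that the unstable and stable manifolds of $w$ are the Bruhat cells $X_w=Nw$ and $Y_w=\bar Nw$. For an arrow $v\to u$ of weight $m$, cut $X_v\cap Y_u$ by a small sphere around $v$ in $X_v$. The result is a closed $(m-1)$-manifold that parametrizes the trajectories from $v$ to $u$. It is framed by the normal bundle of the cell $Y_u$, and so defines a class
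\[
c(u,v)\in\pi^s_{m-1}
\]
in the stable stem, up to sign. We call it the \textit{label} of the arrow. By Franks \cite{Fr}, it is the stable class of the map attaching the cell $X_v$ to the cell $X_u$ modulo the other cells.

Chernyakov, Sharygin and Sorin showed that the phase diagram is given by Bruhat order for $\sll(n,\R)$ \cite{CSS14} and for $\so(2,4)$ \cite{CSS19}. In the latter case they met ``double arrows'' and asked for a general explanation. Together with Talalaev they treated all split forms and conjectured a dimension formula for the others \cite[Conjecture 3.2]{CSST}. Mart\'inez Torres and Tomei \cite{MT} identified the stable and unstable manifolds on regular orbits of every real form. Combined with \cite{DKV}, this settles which points are connected and in what dimension (see also \cite{Hi}). We recall it in Proposition \ref{portrait} and do not count it as new.

Some labels are known too. Those of weight one are the incidence numbers found by Kocherlakota \cite{Ko} (see also \cite{RSM}). For complex $\g$ they can be read from the operation $Sq^2$ \cite{DZ}. For projective spaces and Stiefel manifolds they go back to James \cite{Ja}, and in rank two they are related to the Clifford sphere bundles studied by Wang \cite{Wa}.

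This paper has two main results. Theorem \ref{labels} \textit{computes the label of every arrow, for every $\g$ and every $\Lambda$}, as a sum over the common inversions of its two ends. Theorem \ref{class} \textit{classifies the flows up to topological equivalence}, apart from one orbit of split $\g_2$: the flow remembers $\g$ and $\Theta$, with a short list of exceptions. The tools are the Bott--Samelson construction \cite{BS}, Clifford modules \cite{ABS}, and Coulembier's classification of the posets $W^\Theta$ \cite{Co}.

\section{The Toda system on an arbitrary real form}
\subsection{Trajectories and Bruhat cells}
\begin{prop}\label{portrait}
The cells $X_w$ and $Y_w$ are the unstable and stable manifolds of $w$, and all intersections $X_v\cap Y_u$ are transversal. A trajectory from $v$ to $u\neq v$ exists iff $u<v$. These trajectories fill $X_v\cap Y_u$, whose dimension $d(v)-d(u)$ is the sum of the weights along any path of arrows from $v$ to $u$.
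\end{prop}
\begin{proof}
We use Symes' factorization \cite{Sy}. Let $L(0)=\Ad_k\Lambda$ and write $e^{t\Lambda}k^{-1}=\Psi(t)b(t)$ with $\Psi\in K$, $b\in AN$. The $\mathfrak k$-component of $L\in\mathfrak p$ in $\mathfrak k\oplus\mathfrak a\oplus\mathfrak n$ is $-M(L)$, so differentiation shows that $L(t)=\Ad_{\Psi(t)^{-1}}\Lambda$.

Let $L(0)\in X_w$, so that $k^{-1}\in P_\Theta w^{-1}P$. By the Iwasawa decomposition of $Z_G(\Lambda)$ we can write $k^{-1}P=nk_1w^{-1}P$, with $k_1\in K_\Lambda$ and $n$ in the unipotent radical of $P_\Theta$. As $t\to-\infty$ we get $\Psi(t)P\to k_1w^{-1}P$, and so $L(t)\to w\Lambda$. If $L(0)\in Y_w$, apply $\theta$ to obtain $k^{-1}\in(\theta P_\Theta)w^{-1}P$; the same argument then works for $t\to+\infty$. Each family of cells partitions $Fl$, which proves the first claim.

The cells are orbits of $P$ and of $\theta P$, whose Lie algebras span $\g$. This gives transversality. The closure of $X_v$ is the union of the $X_u$ with $u\le v$, and $NY_u$ is a neighbourhood of $u$ \cite{DKV}. Hence $X_v$ meets $Y_u$ iff $u\le v$. The dimension follows from $\dim X_w=\operatorname{codim}Y_w=d(w)$.
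\end{proof}
This is the formula conjectured in \cite{CSST}, provided that the sum there is taken along a path of arrows and that $\g_{2\alpha}$ is counted together with $\g_\alpha$.

\subsection{The trajectories along one arrow}
For a root $\alpha$ consider the vector bundle $\xi(\alpha,\gamma)=K_\gamma\times_Z\g_\alpha$ over $S_\gamma$, and let
\[
t(\alpha,\gamma)\in\widetilde{KO}(S^{m(\gamma)})
\]
be its stable class. For a bundle $E$ over $S^m$, $m\geq2$, let $J(E)\in\pi^s_{m-1}$ be the image of its clutching function under the $J$-homomorphism. For $m=1$ put $J(E)=0$ if $E$ is orientable and $J(E)=\pm2$ otherwise.

\begin{prop}\label{bundle}
Let $v\to u$ be an arrow as in \eqref{arrow}. The closure of $X_v\cap Y_u$ is the $m$-sphere $S(u,v)=uK_\gamma P_\Theta/P_\Theta$, and it adds only the points $u$ and $v$. The union $X_u\cup X_v$ is homeomorphic to the total space of a vector bundle $E$ over $S_\gamma$ of rank $d(u)$. Moreover,
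\begin{equation}\label{Eclass}
[E]=\sum_{\alpha\in I(v_2)}t(\alpha,\gamma),\qquad c(u,v)=\pm J(E).
\end{equation}
\end{prop}
\begin{proof}
Put $\mathfrak n(w)=\bigoplus_{\alpha\in I(w^{-1})}\g_\alpha$ and define
\[
E=\mathfrak n(v_1)\times\bigl(K_\delta\times_Z\mathfrak n(v_2)\bigr),\qquad
F(x,[k,y])=e^xv_1ke^yv_2P_\Theta\in Fl .
\]
Conjugation by $v_2^{-1}$ carries $S_\delta$ to $S_\gamma$ and $I(v_2^{-1})$ to $-I(v_2)$. Since $\theta$ identifies the $Z$-modules $\g_\alpha$ and $\g_{-\alpha}$, this gives the formula for $[E]$.

Let $s_1\cdots s_l$ be the chosen word for $v$, let $P_i=P\cup Ps_iP$, and consider the Bott--Samelson map
\[
\pi:P_1\times_P\dots\times_PP_l/P\to Fl .
\]
Its source is compact and is stratified by the subwords. The stratum of a subword with $j$ letters goes into cells $X_w$ with $l(w)\le j$. Equality occurs only if the subword is a reduced word for $w$, and then the stratum goes diffeomorphically onto $X_w$. So $\pi^{-1}(X_u\cup X_v)$ consists of the two strata of $v_1s_\delta v_2$ and $v_1v_2$. Their union is $E$, and $\pi|_E=F$. Thus $F$ is a proper bijection, hence a homeomorphism, onto $X_u\cup X_v$. It maps the fibre over the base point $o\in S_\delta$ diffeomorphically onto $X_u$, and the complement of this fibre diffeomorphically onto $X_v$.

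The zero section goes onto $S=S(u,v)$. This sphere is embedded, because $s_\gamma\notin W_\Theta$. The root $\beta=u\gamma=v_1\delta$ is positive, and
\[
S\setminus\{v\}=\exp(\g_{-\beta}+\g_{-2\beta})\,u\subset Y_u .
\]
Since $T_uFl=T_uX_u\oplus T_uY_u$, the map $F$ is an immersion at $o$ and is transversal to $Y_u$ there. Near $o$ the set $F^{-1}(Y_u)$ is therefore an $m$-manifold, so it coincides there with the zero section. For regular dominant $H$, the flow $e^{tH}$ brings any point of $X_v\cap Y_u$ arbitrarily close to $u$, and it preserves $X_v$, $Y_u$ and $S$. Hence $X_v\cap Y_u=S\setminus\{u,v\}$.

Consequently the manifold of trajectories is the boundary of a small disc around $v$ in $S$. It is an unknotted $S^{m-1}$ in the small sphere around $v$ in $X_v$, with normal bundle the restriction of $E$. A trivialization of $E$ over the disc gives the standard, null-bordant framing. By transversality, $E$ is isomorphic over all of $S\setminus\{v\}$ to the normal bundle of $Y_u$. So the framing that defines $c(u,v)$ extends over the complementary disc. The two framings differ by the clutching function of $E$, and the standard framing twisted by this function represents $\pm J(E)$. For $m=1$ this says that the two points have opposite signs iff $E$ is orientable.
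\end{proof}

\subsection{Root bundles}
It remains to compute $t(\alpha,\gamma)$. The group $\widetilde{KO}(S^m)$ is $\Z/2$ for $m\equiv1,2\pmod8$, is $\Z$ for $m\equiv0\pmod4$, and is zero otherwise.

For $m(\gamma)=4,8$ we need a function $\chi(\alpha,\gamma)$, defined up to a sign that does not depend on $\alpha$. In types $A$, $C$ and $BC$ put
\[
\chi(\alpha,\gamma)=|x_i|-|x_j|\qquad\text{for }\gamma=\pm e_i\pm e_j,\quad\alpha=\sum x_ke_k .
\]
In type $F_4$ the short roots fall into three classes modulo the lattice of long roots, and $\gamma$ lies in one of them. Let $\chi$ be $+1$ and $-1$ on the other two classes, and $0$ on the remaining roots.

\begin{lemma}\label{t}
Let $\gamma$ be indivisible, $m=m(\gamma)$, and let $\alpha$ be a root not proportional to $\gamma$. Put $n=\langle\alpha,\gamma^\vee\rangle$. For a suitable orientation of $S_\gamma$, the class $t(\alpha,\gamma)$ is given by the following table, and it vanishes in all other cases.
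\[
\begin{array}{|c|l|c|}
\hline
m&\text{condition}&t(\alpha,\gamma)\\
\hline
1,\,2&n\text{ odd}&m_\alpha/m\bmod 2\\
4,\,8&n\text{ odd}&\chi(\alpha,\gamma)\,m_\alpha/m\\
4&\g=\spp(r,q),\ \alpha=\pm2e_k&\chi(\alpha,\gamma)\\
9&\g=\e_{6(-14)},\ n\ne0&1\bmod2\\
\hline
\end{array}
\]
In particular, $t(s_\gamma\alpha,\gamma)=-t(\alpha,\gamma)$, and $t(\alpha,\gamma)=0$ if $n=0$.
\end{lemma}
\begin{proof}
The space $\bigoplus_j\g_{\alpha+j\gamma}$ is a $K_\gamma$-module, so $\sum_jt(\alpha+j\gamma,\gamma)=0$. If $n=0$, this sum has one term or three, and in the latter case the outer two cancel by the values for $n\ne0$. So we may assume $n\neq0$.

When $2\gamma\notin\Phi$ we have $\g^\gamma=\so(1,m+1)$ and $S_\gamma=\Spin(m+1)/\Spin(m)$. The element $-1\in\Spin(m)$ equals $\exp(\pi i\gamma^\vee)$ in the complexified group, so it acts on $\g_\alpha$ by $(-1)^n$. For $m=1$ this is the monodromy of $\xi(\alpha,\gamma)$. For $m=2$ it shows that all weights of the circle $\Spin(2)$ on $\g_\alpha$ have the parity of $n$. These weights are the Euler numbers of the plane bundles into which $\xi(\alpha,\gamma)$ splits. This proves the lemma for $m\le2$.

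For $m\ge3$, bundles of rank at most two over $S^m$ are trivial. By \eqref{tab}, the only cases with $m_\alpha\ge3$ and $\widetilde{KO}(S^m)\ne0$ are those in the last three rows of the table. We take them in turn.

\smallskip
\textit{Let $m=4,8$ and $n$ be odd.} Then $\gamma^\vee$ has only the eigenvalues $\pm1$ on the $\g^\gamma$-module $\g_\alpha\oplus\g_{s_\gamma\alpha}$. So the complexification of this module is a sum of half-spin modules, and $\g_\alpha$ is a sum of real half-spin modules of $\Spin(m)$. There are two of these, both of dimension $m$. They are distinguished by the action $\pm1$ of a central element $\omega\in\Spin(m)$ lying over $-1\in SO(m)$. The associated bundles are the two Hopf bundles, which are opposite generators of $\widetilde{KO}(S^m)$ \cite{ABS}. We orient the sphere so that $\omega=1$ gives the generator $+1$. It remains to find the action of $\omega$.

Conjugating by $W$, we may assume that $\gamma$ is the end simple root $\alpha_1$ in types $A$, $C$, $BC$, and $\alpha_4$ in type $F_4$. Let $\gamma'$ be its neighbour in the Dynkin diagram. Since some root has odd pairing with $\gamma^\vee$, we have $\langle\gamma',\gamma^\vee\rangle=-1$.

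The element $\omega$ acts on $\g_\gamma$ by $-1$. It acts trivially on the root spaces of the simple roots other than $\gamma,\gamma'$, because they commute with $\g^\gamma$. The identity component of $Z$ normalizes $\Spin(m)$, hence commutes with $\omega$, and it acts irreducibly on $\g_{\gamma'}$. So $\omega$ is a scalar on $\g_{\gamma'}$. Replacing $\omega$ by $-\omega$ if necessary, we make this scalar $-1$. The simple root spaces generate $\mathfrak n$, so $\omega$ acts on each $\g_\alpha$ by $\varepsilon(\alpha)$, where $\varepsilon$ is the character of the root lattice with these values on $\Delta$.

In types $A$, $C$, $BC$ we get $\varepsilon(\alpha)=(-1)^{x_2}$, which equals $|x_1|-|x_2|$ when $n=x_1-x_2$ is odd. In type $F_4$ the character is trivial on the lattice of long roots, which is spanned by $\alpha_1,\alpha_2,2\alpha_3,2\alpha_4$. On the quotient $(\Z/2)^2$ it takes the value $-1$ at $\gamma$, and hence opposite values at the other two non-zero classes. These two classes contain exactly the roots with odd $n$. So $\varepsilon=\chi$ on the roots in question.

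\smallskip
\textit{Let $\g=\spp(r,q)$ and $\gamma=e_1-e_2$.} Here $\Spin(4)=Sp(1)\times Sp(1)$ consists of the first two factors of the centralizer $Sp(1)^r\times Sp(q-r)$, and the above normalization is $\omega=(1,-1)$. The $i$-th factor acts on $\g_{2e_i}=\operatorname{Im}\mathbb H$ by conjugation, and the other factor acts trivially. Thus $\xi(2e_1,\gamma)$ and $\xi(2e_2,\gamma)$ are the adjoint bundles of the Hopf bundles of classes $+1$ and $-1$. If a quaternionic line bundle has Chern roots $\pm y$, then its first Pontryagin class is $2y^2$, and that of its adjoint bundle is $4y^2$. Since $p_1$ is injective on $\widetilde{KO}(S^4)$, the two classes are $2$ and $-2$.

\smallskip
\textit{Let $\g=\e_{6(-14)}$ and $m=9$.} Here $\g^\gamma=\su(1,5)$ and $S_\gamma=SU(5)/SU(4)$. Also $\alpha=\pm e_1\pm e_2$, $\g^\alpha=\so(1,7)$, and $Z$ has Lie algebra $\so(6)\oplus\R$. Hence $SU(4)=\Spin(6)$ acts on $\g_\alpha=\R^6$ by the vector representation.

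Write $S^9$ also as $\Spin(10)/\Spin(9)$. The real spin module $\R^{16}$ of $\Spin(9)$ gives the generator of $\widetilde{KO}(S^9)$ \cite[\S\S11, 14]{ABS}. Its complexification restricts to $SU(4)$ as $\Lambda^*\C^4$, so
\[
\R^{16}=\R^6\oplus(\C^4\oplus\R^2).
\]
The second summand is the restriction of the $SU(5)$-module $\C^5$, and it gives a trivial bundle. Therefore $\xi(\alpha,\gamma)$ represents the generator.
\end{proof}

\subsection{The labelled diagram}
Let $\eta$, $\nu$ and $\sigma$ be the Hopf maps. They generate $\pi_1^s=\Z/2$, $\pi_3^s=\Z/24$ and $\pi_7^s=\Z/240$. Put
\[
h_1=2,\qquad h_2=\eta,\qquad h_4=\nu,\qquad h_8=\sigma,\qquad h_9=\eta\sigma\neq0 .
\]
Up to sign, $h_m$ is the image under $J$ of a generator of $\widetilde{KO}(S^m)$ \cite{Ad}.

\begin{theorem}\label{labels}
Let $\g$ be any non-compact real simple Lie algebra and $\Lambda\ne0$. Let $v=us_\gamma\to u$ be an arrow of weight $m$. The Toda trajectories from $v$ to $u$ are the meridians of an $m$-sphere with poles $v$ and $u$. The framed sphere $S^{m-1}$ that parametrizes them has the class
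\[
c(u,v)=\pm\,\tau(u,v)\,h_m,\qquad\tau(u,v)=\sum_{\alpha\in I(u)\cap I(v)}t(\alpha,\gamma),
\]
where $t$ is given by Lemma \ref{t}. For $m=1,2,9$ the sum is reduced to $0$ or $1$ modulo $2$. For $m\notin\{1,2,4,8,9\}$ the class is zero.
\end{theorem}
\begin{proof}
Put $D=v_2^{-1}I(v_1)$. Both products in \eqref{arrow} are reduced, so
\[
I(u)=I(v_2)\sqcup D,\qquad I(v)=I(v_2)\sqcup(\Phi\cap\{\gamma,2\gamma\})\sqcup s_\gamma D .
\]
As $\gamma\notin I(u)$, we get $I(u)\cap I(v)=I(v_2)\sqcup(D\cap s_\gamma D)$. The set $D\cap s_\gamma D$ is $s_\gamma$-invariant, so by Lemma \ref{t} it contributes zero to the sum. Thus $\tau(u,v)=[E]$, and Proposition \ref{bundle} completes the proof.
\end{proof}

For example, let $\g=\sll(r+1,\mathbb H)$, and let $v$ be obtained from the permutation $u$ by exchanging the entries in positions $i<j$. The inversions that involve a position outside $[i,j]$ cancel in pairs, and
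\[
c(u,v)=\pm\bigl(\#\{i<k<j:u(k)<u(i)\}-\#\{i<k<j:u(k)>u(j)\}\bigr)\,\nu .
\]
On $\mathbb HP^r$ this gives the classical multiples $0,\nu,2\nu,\dots$.

Next let $\Lambda$ be regular and $W$ be of type $B_2$. Take $\alpha_1=e_1-e_2$, and $\alpha_2=e_2$ or $2e_2$. Formula \eqref{Eclass} gives the following diagram, where the unmarked arrows have label zero:
\[
\xymatrix@R=4pt@C=36pt{
&s_1s_2s_1\ar[r]^{c_1}\ar[ddr]&s_2s_1\ar[r]^{c_2}\ar[ddr]&s_1\ar[dr]&\\
w_0\ar[ur]\ar[dr]&&&&e\\
&s_2s_1s_2\ar[r]_{c_2}\ar[uur]&s_1s_2\ar[r]_{c_1}\ar[uur]&s_2\ar[ur]&}
\]
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\g&\so(2,q)&\so(5,\C)&\su(2,q)&\spp(2,q)&\so^*(10)&\e_{6(-14)}\\
\hline
c_1&1-(-1)^q&\eta&q\eta&q\nu&\nu&0\\
c_2&0&0&0&0&0&\eta\sigma\\
\hline
\end{array}
\]
So the double arrows of \cite{CSS19} are $2$-spheres, and their circles of trajectories carry the null-bordant framing. This vanishing is rare.

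\begin{cor}
On a regular orbit all labels vanish iff $\g$ has real rank one or is one of $\so(2,2k)$, $\su(2,2k)$, $\spp(2,24k)$.
\end{cor}
Indeed, if the Dynkin diagram contains $A_2$ or is $G_2$, some arrow $s_js_i\to s_i$ has $\tau=\pm1$. The remaining algebras of rank at least two are those in the last table.

\section{Topological classification of the Toda flows}
Two flows are \textit{topologically equivalent} if a homeomorphism carries the oriented trajectories of one to those of the other. We first show that the equivalence class of the Toda flow depends only on $\g$ and $\Theta$.

\begin{lemma}\label{lin}
For every regular $H\in\mathfrak a$, the Toda flow on $Fl$ is topologically equivalent to the flow $e^{tH}$ on $G/P_\Theta$.
\end{lemma}
\begin{proof}
We may take $H$ dominant. By \eqref{lyap}, the function $f(L)=B(L,H)$ increases strictly along the Toda field away from $\mathfrak a$. The same is true for the field of $e^{tH}$. Indeed, if $e^{tH}k=k(t)b(t)$ with $k(t)\in K$ and $b(t)\in AN$, then $H'=\Ad_{k(t)^{-1}}H$ solves the Toda equation and $f=B(H',\Lambda)$. By \eqref{lyap} the derivative of $f$ is non-negative, and it vanishes only if $[H',\Lambda]=0$, that is, if $L\in\mathfrak a$.

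On the summand of $T_wFl$ belonging to $\alpha>0$, the two linearizations are the scalars $-\alpha(w\Lambda)$ and $-\operatorname{sgn}(\alpha(w\Lambda))\,\alpha(H)$. These have the same sign. So every convex combination of the two fields is gradient-like for $f$, with the same hyperbolic singular points and the same unstable and stable tangent spaces.

Such a combination is tangent to all the cells $X_w$, so its flow preserves them. By dimension, $X_w$ contains the local unstable manifold of $w$, and hence the global one. Both families partition $Fl$, so they coincide. The same holds for the $Y_w$. We have thus joined the two fields by a path of Morse--Smale fields, and these are structurally stable \cite{PS}.
\end{proof}

Let us call the orbit of split $\g_2$ through a multiple of a long root \textit{exceptional}.

\begin{theorem}\label{class}
Let $\g,\g'$ be non-compact real simple Lie algebras, and let $Fl,Fl'$ be non-zero orbits, neither of them exceptional. The Toda flows on $Fl$ and $Fl'$ are topologically equivalent iff one of the following holds.
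\begin{enumerate}
\item[(a)] An isomorphism $\g\to\g'$ carries the Lie algebra of $P_\Theta$ to that of $P'_{\Theta'}$.
\item[(b)] Both algebras have real rank one, and $\dim Fl=\dim Fl'$.
\item[(c)] Up to isomorphisms as in (a), $Fl$ and $Fl'$ are the two presentations of one of the following spaces. Here the algebras are split over $\mathbb F=\R$ or $\C$.
\begin{itemize}
\item The projective space $\mathbb FP^{2r-1}$, for $\spp(2r)\subset\sll(2r)$, $r\ge2$.
\item The five-dimensional quadric, for $\g_2\subset\so(7)$.
\item The variety of pure spinors, for $\so(2r+1)\subset\so(2r+2)$, $r\ge3$.
\end{itemize}
\end{enumerate}
The flow on the exceptional orbit is not equivalent to any other one, except possibly the flow on the real five-dimensional quadric.
\end{theorem}

We use the following theorem of Coulembier \cite{Co}; see also \cite{Ne}. \textit{Let $W,W'$ be irreducible finite Weyl groups, let $\Theta,\Theta'$ be proper subsets of simple roots, and suppose that the posets $W^\Theta$ and $W'^{\Theta'}$ are isomorphic. Then one of three things happens:
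\begin{itemize}
\item an isomorphism of Coxeter diagrams carries $\Theta$ to $\Theta'$;
\item both pairs are among $(A_r,A_{r-1})$, $(B_r,B_{r-1})$, $(G_2,A_1)$, whose posets are chains with $r+1$, $2r$ and $6$ elements;
\item the pairs are $(B_r,A_{r-1})$ and $(D_{r+1},A_r)$.
\end{itemize}}

\begin{proof}[Proof of Theorem \ref{class}]
\textit{Sufficiency.} We apply Lemma \ref{lin}. Case (a) is immediate. In case (b) both flows are linear contractions of $\R^m$, extended to $\R^m\cup\{\infty\}$, and these are equivalent. In case (c) the smaller group acts transitively on the flag space of the larger one (see \cite{On}). A generic element $H$ of its subalgebra $\mathfrak a$ is regular in the larger algebra as well, so the two flows $e^{tH}$ coincide.

\smallskip
\textit{Invariants.} An equivalence preserves the families $X_w$ and $Y_w$. So it induces an isomorphism of posets preserving $d(w)$ and the weights, and it maps the spheres $S(u,v)$ to each other. For $m=1,2$ it also preserves the non-vanishing of the label. Indeed, $c(u,v)\ne0$ iff $w_m(E)\ne0$, and by Thom's formula this holds iff $Sq^m$ is non-zero on $H^{d(u)}_c(X_u\cup X_v;\Z/2)$.

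The poset has two elements iff the real rank is one, which gives (b). From now on both ranks are at least two. A reduced word for the top element of $W^\Theta$ contains every simple reflection, and its final segments form a path of arrows. So the set of weights is $\{m(\delta):\delta\in\Delta\}$, and it is the same for $\g$ and $\g'$.

Every symmetry of a restricted Dynkin diagram is induced by an automorphism of $\g$. For type $A$ one takes $\theta$ composed with $w_0$, and types $D$ and $E_6$ occur only for split and complex algebras. So for (a) it suffices to match the diagrams, the multiplicities and the sets $\Theta$. In particular, if the set of weights is $\{4\}$ or $\{8\}$, both root systems are of type $A$, and Coulembier's theorem gives (a).

\smallskip
\textit{Two different weights $m,m'$.} Both Weyl groups are of type $B_r$ or $F_4$. By Coulembier's theorem we can identify the Coxeter diagrams so that $\Theta=\Theta'$. The weights that $\g$ and $\g'$ give to the two classes of reflections either agree or are interchanged. If they agree, \eqref{tab} gives (a); here one uses $\so(2,4)\cong\su(2,2)$ and $\so(2,6)\cong\so^*(8)$.

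Suppose they are interchanged. Let $a$ and $b$ be the numbers of reflections of the two classes outside $W_\Theta$. Comparing the dimensions of the orbits, we get $am+bm'=am'+bm$, so $a=b$.

In type $B_r$ let $k$ be the largest index with $\alpha_k\notin\Theta$. Then
\[
b=k,\qquad a\ge2k(r-k)+\tfrac12k(k-1),
\]
with equality iff $\alpha_1,\dots,\alpha_{k-1}\in\Theta$. So either $r=2$ and $\Theta=\emptyset$, or $r=3$ and $\Theta=\{\alpha_1,\alpha_2\}$. The second case is impossible, since the only arrow into $e$ would change its weight.

In type $F_4$ the equality $a=b$ leaves the three mirror-symmetric sets $\emptyset$, $\{\alpha_1,\alpha_4\}$, $\{\alpha_2,\alpha_3\}$, and also $\{\alpha_1,\alpha_3\}$ and its mirror image. For $\Theta=\{\alpha_1,\alpha_3\}$ the elements of length one are $s_2$ and $s_4$, and they receive three and two arrows respectively. An automorphism of the poset fixes them, although their weights are interchanged. This is impossible, and the mirror image is excluded in the same way.

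In all the surviving cases the reflection of the Coxeter diagram preserves $\Theta$ and interchanges the two classes. Composing with it, we return to the case where the weights agree.

\smallskip
\textit{A single weight $m=1$ or $2$.} Both algebras are split, or both are complex. We use two invariants.

First, let $z(s_i)$ be the number of arrows into $s_i$ with non-zero label. The arrows into $s_i$ come from $s_is_j$ with $\alpha_j\notin\Theta$, and from $s_js_i$ with $j$ adjacent to $i$. By \eqref{Eclass} and Lemma \ref{t},
\[
z(s_i)=\#\{j:\ \langle\alpha_i,\alpha_j^\vee\rangle\text{ is odd}\}.
\]
Second, the line bundle of a weight $\lambda$ has degree $\pm\langle\lambda,\gamma^\vee\rangle$ on $S(u,v)$, taken modulo $2$ in the split case. The bundles of the fundamental weights with $\alpha_i\notin\Theta$ give a basis of $H^m(Fl;\Z/2)$, and of $H^2(Fl;\Z)$ in the complex case. Call an arrow \textit{even} if $S(u,v)$ is null-homologous modulo $2$. This happens iff in $\gamma^\vee$ the coefficients of all $\alpha_i^\vee$ with $\alpha_i\notin\Theta$ are even.

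Suppose the poset is a chain. Then $Fl$ is a projective space, an odd-dimensional quadric, or the flag space of $\g_2$ belonging to a long root. The degrees of the successive spheres are, respectively,
\[
(1,\dots,1),\qquad(1,\dots,1,2,1,\dots,1),\qquad(1,3,2,3,1).
\]
The presence of an even arrow separates the first type from the other two. Over $\C$ the integral degrees separate the last two as well. This proves the theorem for chains, including the claim about the exceptional orbit.

Suppose it is not a chain. Using (c), replace a spinor variety of $D_{r+1}$ by that of $B_r$. We can then identify the Coxeter diagrams so that $\Theta=\Theta'$. Either (a) holds, or the Dynkin diagrams differ in the direction of the multiple edge. In rank two we now have $\Theta=\emptyset$, and (a) holds in any case. Three situations remain to be excluded.

\textit{$B_r$ against $C_r$, $r\ge3$, with $\alpha_r\notin\Theta$.} For $B_r$ all the numbers $z(s_i)$ are positive, while $z(s_r)=0$ for $C_r$.

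\textit{$B_r$ against $C_r$, $r\geq 3$, with $\alpha_r\in\Theta$.} Let $k<r$ be the largest index with $\alpha_k\notin\Theta$. For an element of $W^\Theta$, every connected component of its support contains a root outside $\Theta$. So $x=s_rs_{r-1}\cdots s_k$ is the only element of length at most $r-k+1$ that involves $s_r$. The only arrow from $x$ removes $s_r$, and it has
\[
\gamma^\vee=\alpha_r^\vee+\kappa(\alpha_{r-1}^\vee+\dots+\alpha_k^\vee),\qquad\kappa=2\text{ for }B_r,\quad\kappa=1\text{ for }C_r .
\]
No arrow from an element that does not involve $s_r$ is even, because its coroot has coefficients $0$ and $1$. Thus an even arrow starting at length at most $r-k+1$ exists for $B_r$ and not for $C_r$.

\textit{$F_4$, with $\Theta$ against its mirror image, different from $\Theta$.} We have $z(s_3)=2$ and $z(s_i)=1$ for $i\neq3$. So the invariant $z$ shows whether $\alpha_3\notin\Theta$. This leaves two pairs for $\Delta\setminus\Theta$.

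The first pair is $\{\alpha_1,\alpha_2,\alpha_3\}$ and $\{\alpha_2,\alpha_3,\alpha_4\}$. Count the other elements of length one that have two common covers with $s_3$. There is one for the first set, and there are two for the second.

The second pair is $\{\alpha_1\}$ and $\{\alpha_4\}$. In both posets there is a single arrow from length three to length two. Its coroot is $\alpha_3^\vee+2\alpha_2^\vee+2\alpha_1^\vee$ for the first set and $\alpha_2^\vee+\alpha_3^\vee+\alpha_4^\vee$ for the second. Only the first arrow is even.
\end{proof}

Cases (b) and (c) involve no regular orbit of an algebra of real rank at least two. Therefore \textit{in real rank at least two, the Toda flows on regular orbits are topologically equivalent iff the Lie algebras are isomorphic}. The Bruhat order with all its dimensions does not suffice for this: it is the same for $\so(r,r+1)$ and $\spp(2r,\R)$. For $r\ge3$ the labels tell these two flows apart.

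We have not been able to decide whether the flows on the two five-dimensional orbits of split $\g_2$ are equivalent. The invariants used above agree for them, and this is the only question that Theorem \ref{class} leaves open.

\end{document}
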